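\documentclass{article}
\usepackage[totalwidth=460pt,totalheight=680pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tO}{\widetilde O}
\setlist[enumerate]{label=(\alph*),itemsep=1pt,topsep=3pt}

\title{On Guaranteeing Maximin Shares by Sharing Few Resources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When indivisible resources are allocated to $n$ agents with additive utilities, it may be impossible to give every agent its maximin share. This changes once a resource may be shared by two agents, and we ask how many resources then have to be shared. The best known bound in terms of $n$ was $n-2$. We prove that $O(n^{1/3}\log^c m)$ shared resources always suffice, where $m$ is the number of resources and $c$ is an absolute constant. All shares are met exactly, and nothing beyond additivity is assumed. We also show that it is essential that both users of a shared resource enjoy its full utility: if they have to split it, then a linear number of resources may have to be shared.
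\end{abstract}

\section{Introduction}
Many resources that cannot be cut into pieces can still be used by two parties. Bredereck et al.~\cite{BKLNS} turned this into a model of fair allocation in which two agents may share a resource and both obtain its full utility. They studied how sharing improves a given allocation. Among their open directions are allocating shareable resources from scratch, and determining how much sharing is needed for a fair allocation to exist. They ask the latter for envy-freeness, which sharing in pairs cannot guarantee: consider one resource and three agents. We address both directions for the maximin share, the standard share-based fairness criterion for indivisible resources.

As an example, consider a university that distributes laboratory equipment among many research groups. Each group claims what it could secure by dividing the equipment itself and choosing last. These claims may be incompatible. The university can resolve this by letting two groups use the same device, but each such arrangement has to be negotiated and administered. It matters, then, whether almost every group has to enter an arrangement or only a vanishing fraction of them.

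\paragraph*{Model of sharing allocation.}
There are $n$ agents with additive utilities and $m$ resources (see Section~\ref{sec:prelim} for formal definitions). Every resource is used by one agent or shared by two, and any two agents may share. The maximin shares are those of the original instance, without sharing. We want to meet all of them while sharing as few resources as possible.

\paragraph*{Related work.}
The maximin share (MMS) is due to Budish~\cite{Bud}. Without sharing, it cannot always be given to all agents~\cite{KPW,FST}. A fraction of $7/9$ can be guaranteed~\cite{HZ}. The best possible fraction tends to one as $n$ grows~\cite{LLTWZ} (see also~\cite{FGa}), but it is at most $1-\Omega(1/\log n)$~\cite{FGb} (see also~\cite{EGa}). Other relaxations compute the share for more than $n$ bundles~\cite{AGST} or serve only almost all agents~\cite{EGb}. Guarantees of these kinds do not by themselves give a sublinear number of shared resources. Repairing an approximate allocation may take one more resource for every agent, and a single neglected agent may lack very many resources.

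The closest work is that of Akrami et al.~\cite{ABEF}, whose ``distinct copies'' are exactly our shared resources. They prove that $\min\{n-2,(1+o(1))m/3\}$ of them suffice for additive utilities, and that $n-1$ may be needed for submodular ones. Narrowing the gap for additive utilities heads their list of open problems. Salavcova et al.~\cite{SCB} study maximin shares when sharing has a cost, and Sandomirskiy and Segal-Halevi~\cite{SS} minimize the number of resources that are cut into fractions.

Our proof uses several known tools: the passage to ranks~\cite{BL}, the Shapley--Folkman lemma~\cite{Sta}, the unit slots of Shmoys and Tardos~\cite{ST}, the iterated grouping of Karmarkar and Karp~\cite{KK}, Banaszczyk's vector balancing theorem~\cite{Ban}, and a determinant exchange argument from optimal design~\cite{MSTX}.

\paragraph*{Our contributions.}
We prove that sharing $O(n^{1/3}\log^c m)$ resources suffices to give every agent its exact maximin share (Theorem~\ref{thm:main}). Unless $m$ is exponential in a fixed power of $n$, this improves both terms of the previous bound by a polynomial factor, and all but a vanishing fraction of the agents share nothing. The main new ingredient is a multi-scale dichotomy. At each scale of utility, an agent can either correct rounding errors of that size, or it is so close to indifferent that it can cheaply make room for other agents. We complement the theorem with a linear lower bound for the case that sharing splits the utility (Theorem~\ref{thm:split}). Table~\ref{tab:results} gives an overview. Our result concerns existence, and we do not know whether the exponent $1/3$ is optimal.

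\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
utility of a shared resource & shared resources needed for exact MMS & \\
\midrule
full for both users & at most $\min\{n-2,(1+o(1))m/3\}$ & \cite{ABEF}\\
full for both users & at most $O(n^{1/3}\log^c m)$ & Thm.~\ref{thm:main}\\
split between the users & at least $(n-2)/4$ for even $n$ & Thm.~\ref{thm:split}\\
\bottomrule
\end{tabular}
\caption{Worst-case bounds for $n$ agents with additive utilities and $m$ resources.}
\label{tab:results}
\end{table}

\section{Preliminaries}\label{sec:prelim}

\subsection{Sharing Model}
Each agent $i\in[n]=\{1,\dots,n\}$ has a nonnegative additive utility function $u_i$ on a set $\mathcal R$ of $m$ resources. Its \emph{maximin share} $\mu_i$ is the maximum of $\min_k u_i(B_k)$ over all partitions $(B_1,\dots,B_n)$ of $\mathcal R$.

\begin{definition}
A \emph{$2$-sharing allocation} gives each agent $i$ a bundle $\Pi(i)\subseteq\mathcal R$ such that every resource lies in one or two bundles. A resource that lies in two bundles is \emph{shared}. The allocation is \emph{MMS-fair} if $u_i(\Pi(i))\ge\mu_i$ for all $i$.
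\end{definition}

In the terminology of~\cite{BKLNS}, this is a complete allocation together with a $2$-sharing on the complete sharing graph. Throughout, let
\[
s=\lceil n^{1/3}\rceil,\qquad L=\max\{3,\lceil\log_2m\rceil\}.
\]
We write $\tO(B)$ for a quantity that is at most $B\cdot L^{c}$ for an absolute constant $c$. For $n\ge2$, there always is an MMS-fair $2$-sharing allocation with at most $n-2$ shared resources~\cite{ABEF}. Hence we may assume $n\ge L^{c_0}$ for a constant $c_0$ as large as we wish. In particular, $s$ is large, and every $\tO(s)$ quantity below is at most $n/100$. We may also assume $m\ge n$, since otherwise all shares are zero, and $\mu_i>0$, since an agent with share zero can be treated as valuing every resource at one.

\subsection{Ranks and Requests}
Lower the utilities of agent $i$ until all bundles of a partition attaining $\mu_i$ are worth exactly $\mu_i$. Let $v_i(1)\ge\dots\ge v_i(m)$ be the lowered values in sorted order. We call $1,\dots,m$ \emph{ranks}; the resource of a given rank depends on the agent. The ranks are partitioned into $n$ \emph{witness bundles} of $v_i$-value $\mu_i$ each. In particular, $v_i(1)\le\mu_i$.

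A \emph{request} is a nonnegative vector $x$ indexed by ranks. For a vector $x$, we write $x(W)$ for its total mass on a set $W$, $x(a,b]$ for its mass on the ranks $a+1,\dots,b$, and $x[t]=x(0,t]$ for its prefix sums. Inequalities between vectors hold entrywise, $\one_W$ is the indicator vector of $W$, and $e_t=\one_{\{t\}}$. For a nonincreasing $v\ge0$ with $v(m+1):=0$, the value of $x$ is
\begin{equation}\label{eq:abel}
v\cdot x=\sum_t\bigl(v(t)-v(t+1)\bigr)\,x[t].
\end{equation}
To \emph{round up} $x$ is to replace it by the integral request with prefix sums $\lceil x[t]\rceil$. This does not lower its value, and it raises its mass on any interval by less than one. All random requests in this paper have finitely many outcomes.

\subsection{Useful Tools}
Suppose that each of $k$ agents has a probability distribution on finitely many outcomes. An agent is \emph{undecided} if its support contains more than one outcome, and \emph{decided} otherwise. The following form of the Shapley--Folkman lemma holds because a vertex of a polytope given by $k+T$ equations in nonnegative variables has at most $k+T$ positive coordinates.

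\begin{observation}\label{obs:basic}
Fix $T$ linear functions of the probabilities. The given tuple of distributions is a convex combination of tuples that use no new outcomes, give the $T$ functions the same values, and have at most $T$ undecided agents, whose supports have total size at most $2T$.
\end{observation}

Cut the mass of a request $x$, in rank order, into consecutive \emph{slots} of mass one. Pad the last slot with a blank, on which all functions vanish. A \emph{draw} from $x$ picks one element of each slot, with marginal probabilities given by the masses. It is a random integral request $Z$ with $\E Z=x$ and $|Z[t]-x[t]|\le1$ for all $t$. By~\eqref{eq:abel}, it satisfies $|v\cdot Z-v\cdot x|\le v(1)$.

\begin{lemma}\label{lem:draw}
Suppose that the functions $f_1$ and $f_2$ vary by at most $\theta_1$ and $\theta_2$, respectively, within each slot of $x$. Then some draw $Z$ from $x$ always satisfies $|f_k\cdot Z-f_k\cdot x|\le2\theta_k$ for $k=1,2$.
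\end{lemma}
\begin{proof}
Apply Observation~\ref{obs:basic} to the slots with $T=2$. Pick a tuple at random according to its weight in the convex combination, and then decide its at most two undecided slots at random.
\end{proof}

Observation~\ref{obs:basic} gives no control over the distributions of the undecided agents. The next lemma does. It uses the following theorem of Banaszczyk~\cite{Ban}: any vectors of Euclidean norm at most one in $\mathbb R^N$ can be signed so that all entries of their sum have absolute value $O(\sqrt{\log 2N})$.

\begin{lemma}\label{lem:pure}
Associate a vector in $\mathbb R^T$ with every outcome of each of the $k$ agents. The distributions can be changed, using no new outcomes and keeping the sum of the expected vectors, such that all but $O(T\log^2 2k)$ agents are decided, and each remaining agent gives every outcome at least a quarter of its original probability.
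\end{lemma}
\begin{proof}
Let $N=\lceil CT\log 2k\rceil$ for a large constant $C$. We proceed in rounds. \emph{Active} agents have their original distributions $p_i$, and initially all agents are active. If at most $T+N$ agents are active, then we stop.

Otherwise, apply Observation~\ref{obs:basic} to the active agents to obtain distributions $p_i'$, and replace $p_i$ by $(p_i+p_i')/2$. The at most $T$ agents that are undecided under $p_i'$ retire with this distribution. For each other active agent, let $2d_i$ be its expected vector under $p_i'$ minus that under $p_i$. We claim that there are numbers $\chi_i$ with $\sum_i\chi_id_i=0$ such that $|\chi_i|\le1/2$ for $N$ agents and $\chi_i=\pm1$ for all others.

Work in the span of the $d_i$, whose dimension we may assume to be positive. Choose a set $F$ of $N$ agents that maximizes the determinant of $A=\sum_{f\in F}d_fd_f^{\top}$, and let $\tau_i=d_i^{\top}A^{-1}d_i$. As $\sum_{f\in F}\tau_f\le T$, some $f\in F$ has $\tau_f\le T/N\le 1/2$. Exchanging $f$ for $i\notin F$ multiplies the determinant by at least $(1-\tau_f)(1+\tau_i)$, so $\tau_i\le2T/N$. Now $d_i=\sum_{f\in F}c_{if}d_f$ with $c_{if}=d_f^{\top}A^{-1}d_i$, and $\sum_f c_{if}^2=\tau_i$. By Banaszczyk's theorem, there are signs $\chi_i$ for $i\notin F$ such that $\chi_f:=-\sum_{i\notin F}\chi_ic_{if}$ has absolute value at most $1/2$ for all $f\in F$. This proves the claim.

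Negating $\chi$ if necessary, at most half of the signs are $-1$. Give agent $i$ the distribution $\frac{1+\chi_i}{2}p_i'+\frac{1-\chi_i}{2}p_i$. This keeps the sum of the expected vectors. Agents with $\chi_i=1$ are decided, agents in $F$ retire, and agents with $\chi_i=-1$ stay active. There are $O(\log 2k)$ rounds, and at most $T+N$ agents retire in each.
\end{proof}

\section{Guaranteeing Maximin Shares by Sharing}

\begin{theorem}\label{thm:main}
There is a constant $c$ such that every instance with $n$ agents, $m\ge2$ resources, and additive utilities has an MMS-fair $2$-sharing allocation with $O(n^{1/3}\log^cm)$ shared resources.
\end{theorem}

The idea is as follows. If every agent requests a uniformly random witness bundle, then every rank is requested once in expectation. We choose actual requests whose total exceeds this expectation by only $\tO(s)$ on every prefix, and we cover the excess by sharing. The choice is provided by the following proposition, which we prove in Section~\ref{sec:round}.

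\begin{proposition}\label{prop:round}
There is an integer $K=\tO(s)$, depending only on $n$ and $m$, with the following property. Consider at most $n$ agents and between $n/2$ and $m$ ranks. Let each agent $i$ have a nonincreasing $v_i\ge0$ with $v_i(1)>0$, and a random request $X_i$ with entries in $[0,1]$ whose value always equals $\mu_i$. Suppose that all entries of $y_i=\E X_i$ lie in $[1/n,2/n]$. Then there are requests $Z_i$ such that
\begin{enumerate}
\item $v_i\cdot Z_i\ge\mu_i$ for all $i$;
\item $\sum_iZ_i[t]\le\sum_iy_i[t]+K$ for all $t$;
\item $Z_i(W)\le|W|+K$ for all $i$ and all intervals $W$;
\item every nonintegral $Z_i$ is an outcome of $X_i$, and there are at most $\sum_i\Pr[X_i\text{ is nonintegral}]$ of them.
\end{enumerate}
\end{proposition}

The excess in~(b) could sit on the very first ranks, where sharing in pairs cannot cover it. The next lemma gives conditions under which it can be covered.

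\begin{lemma}\label{lem:realize}
Let $Z_1,\dots,Z_n$ be integral requests with sum $Z$, and let $d\ge0$ be an integer. Suppose that for all $i$ and all $0\le t'\le t\le m$,
\begin{equation}\label{eq:hall}
Z[t]\le t+d\qquad\text{and}\qquad Z[t']+Z_i(t',t]\le t+t'.
\end{equation}
Then some $2$-sharing allocation with at most $d$ shared resources gives every agent $i$ utility at least $v_i\cdot Z_i$.
\end{lemma}
\begin{proof}
View $Z_i$ as $Z_i(t)$ tokens of rank $t$ for every $t$. We build a flow network. The source has a unit arc to every token. A token of agent $i$ and rank $t$ has an uncapacitated arc to the pair $(i,r)$ for each of the $t$ best resources $r$ of agent $i$. The pair $(i,r)$ has a unit arc to $r$, and $r$ has an arc to the sink.

First give the sink arcs capacity one. Set aside the $d$ tokens of smallest rank. By the first condition, the $k$-th remaining token has rank at least $k$. So the remaining tokens can be routed greedily to distinct resources.

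Now raise these capacities to two. Consider a set of tokens, and let $t_i$ be the largest rank of a token of agent $i$ in it, or zero if there is none. Let $t=t_i\ge t'=t_{i'}$ be the two largest of these numbers, where $i\ne i'$. The set has at most $Z[t']+Z_i(t',t]\le t+t'$ tokens, and the pairs adjacent to it can carry $t+t'$ units to the sink. By the max-flow min-cut theorem, all tokens can be routed.

Obtain such a flow by augmenting the first one. Augmenting paths never decrease the flow on a sink arc, so at most $d$ resources are used twice. The tokens of one agent receive distinct resources, and a token of rank $t$ receives one that is worth at least $v_i(t)$. Give the unused resources to an arbitrary agent.
\end{proof}

To satisfy~\eqref{eq:hall}, we hand the first ranks to a few agents and compensate the others with later ranks.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z=4K$, so that $z\le n/10$. Call $[z]$ the \emph{head}, $(z,4z]$ the \emph{middle}, and $U=(4z,m]$ the \emph{tail}. As $v_i(U)\ge(n-4z)\mu_i$, the number $w_i=v_i([z])/v_i(U)$ is at most $1/6$. Let
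\[
y_i=\tfrac1n\bigl(\one_{(z,m]}+w_i\one_U\bigr).
\]

\paragraph{Holders.}
Assign the $3z/2$ ranks $1,\dots,z,1,\dots,z/2$ to distinct agents, who form the set $D$ of \emph{holders}. A holder $a$ with rank $t_a$ requests $e_{t_a}+c_a\one_U$, where $c_a=(\mu_a-v_a(t_a))/v_a(U)\in[0,1]$. This request has value $\mu_a$. Since $v_a([4z])\le4v_a([z])$, we have $\mu_a/v_a(U)\le(1+4w_a)/n$. Let $\bar w$ be the average of all $w_i$. The requests of the holders and the vectors $y_i$ of the other agents put a total mass of at most
\[
1+\bar w+\frac3n\sum_{a\in D}w_a-\sum_{a\in D}\frac{v_a(t_a)}{v_a(U)}
\]
on each tail rank. Suppose that the assignment is uniformly random. Since $v_i([z/2])\ge v_i([z])/2$, the expectation of this bound is at most $1+\bar w\,(1+\frac{9z}{2n}-\frac32)\le1$. Fix an assignment for which the bound is at most one. Then every rank outside the head carries a total mass of at most one.

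\paragraph{The other agents.}
Fix $i\notin D$. Call a witness bundle of $i$ \emph{special} if it meets the head. Also declare two witness bundles inside the tail special; they exist since $n\ge4z+2$. For a special bundle $B$, let $\delta_B=\mu_i-v_i(B\cap(z,4z])$, and let $\delta\ge2\mu_i$ be the sum of these numbers. Let $p$ be $w_i\one_U$ plus the indicator vector of the tail ranks in special bundles. Then $v_i\cdot p=\delta$. Replace each special bundle $B$ by the request $\one_{B\cap(z,4z]}+(\delta_B/\delta)p$, which has value $\mu_i$ and entries at most one.

Let $X_i$ be uniform over the $n$ resulting requests. It vanishes on the head and has mean $y_i$. It is integral on the middle, and it is nonintegral with probability at most $(z+2)/n$. Apply Proposition~\ref{prop:round} to the agents outside $D$ and the ranks $(z,m]$. Round up the at most $z+2$ nonintegral requests that it returns, and also the requests of the holders. This changes only tail entries, and the rounded requests have entries in $\{0,1\}$.

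\paragraph{Correctness.}
Every agent now has an integral request $Z_i$ of value at least $\mu_i$. Their sum $Z$ satisfies
\[
Z[t]\le
\begin{cases}
t+\min\{t,z/2\}&\text{if }t\le z,\\
t+z/2+K&\text{if }z<t\le4z,\\
t+3z+K+2&\text{if }t>4z.
\end{cases}
\]
So the first condition in~\eqref{eq:hall} holds with $d=4z$, and it implies the second one when $t'\ge4z$. For $z<t'<4z$, part~(c) of the proposition gives $Z[t']+Z_i(t',t]\le t+z/2+2K\le t+t'$. Finally, let $t'\le z$. If $i$ is a holder or $t\le z$, then $Z_i(t',t]\le t-t'$, and $Z[t']\le2t'$. Otherwise, $Z_i(t',t]\le t-z+K$ and $Z[t']\le t'+z/2$. The second condition follows in both cases. Lemma~\ref{lem:realize} yields an MMS-fair allocation with at most $4z=\tO(s)$ shared resources.
\end{proof}

\section{Rounding Requests}\label{sec:round}

In this section we prove Proposition~\ref{prop:round}. We scale the values so that $v_i(1)=1$ for all $i$, and we omit the index $i$ when only one agent is considered.

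The plan is as follows. Each agent has a \emph{depth} $j$, and it can round a fractional request at a loss of only $O(2^{-j})$. Hence we can afford to serve $s2^j$ agents of depth $j$ in this flexible way. If more agents have this depth, then the flexible ones make room for them. The remaining, \emph{rigid} agents are served by solving linear programs with few constraints. This requires one method for large depth and another for small depth.

\subsection{Rounding a Single Request}

The \emph{cells} of level $\ell\ge0$ are the maximal intervals of ranks on which $\max\{1,\lceil2^\ell v(t)\rceil\}$ is constant. There are at most $2^\ell$ of them, and $v$ varies by at most $2^{-\ell}$ on each.

\begin{definition}
The \emph{tilt} of a request $y$ at level $\ell$ is the vector $h$ with
\[
h[t]=\min\{y(a,t],\,y(t,b]\}\qquad\text{for every rank $t$ in a level-$\ell$ cell }(a,b].
\]
The \emph{range} of $y$ at level $\ell$ is $R_\ell(y)=v\cdot h$.
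\end{definition}

Adding the tilt moves mass from the worse half of each cell to its better half. We have $|h|\le y$, and $h$ sums to zero on every cell. By~\eqref{eq:abel}, a cell $I$ contributes between $0$ and $2^{-\ell}y(I)$ to the range. Moreover, $y'\ge\alpha y$ with $\alpha\ge0$ implies $R_\ell(y')\ge\alpha R_\ell(y)$.

The next lemma shows that large ranges allow precise rounding. The error made at one level is cancelled by tilting at the next.

\begin{lemma}\label{lem:tune}
Let $x\ge y$ be requests, let $0\le j\le L$, and suppose that $R_\ell(y)\ge2L^22^{-\ell}$ for all $\ell<j$. Let $f$ map ranks to $[0,1]$. There is a random integral request $Z=Z^*+Z'$, where $Z^*$ is a draw from $x-y$ and $\E Z'=y$, that always satisfies
\begin{enumerate}
\item $v\cdot Z\ge v\cdot x-4\cdot2^{-j}$;
\item $Z'(W)\le2y(W)+6L$, and hence $Z(W)\le x(W)+y(W)+8L$, for all intervals $W$;
\item $f\cdot Z\le2f\cdot x+8L$.
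\end{enumerate}
\end{lemma}
\begin{proof}
Draw $Z^*$ by Lemma~\ref{lem:draw} so that $f\cdot Z^*\le f\cdot(x-y)+2$. If $j=0$, then draw $Z'$ from $y$ in the same way, and we are done. Otherwise, let $u=y/j$. We build one part of $Z'$ for every level $\ell<j$, in two steps.

\emph{Step 1: choosing cells.} Fix $\ell<j$, and let $h$ be the tilt of $y$ at level $\ell$. We ignore cells $I$ with $y(I)=0$. For the other cells, let $y_I$ and $h_I$ be the restrictions of $y$ and $h$ to $I$. Define three functions that are constant on each cell $I$:
\[
\bar v=\frac{v\cdot y_I}{y(I)},\qquad \bar f=\frac{f\cdot y_I}{y(I)},\qquad \rho=\frac{v\cdot h_I}{y(I)}\in[0,2^{-\ell}].
\]
Draw from $u$ by Lemma~\ref{lem:draw} with the functions $\bar f$ and $\rho$, and let $c_I$ be the number of ranks drawn in $I$. Put
\[
q_\ell=\sum_I\frac{c_I}{y(I)}\,y_I,\qquad g_\ell=\sum_I\frac{c_I}{y(I)}\,h_I .
\]
Then $\E q_\ell=u$ and $|g_\ell|\le q_\ell$. The values $v\cdot q_\ell$, $f\cdot q_\ell$, and $v\cdot g_\ell$ are the sums of $\bar v$, $\bar f$, and $\rho$ over the drawn ranks. Since $\bar v$ is nonincreasing, we obtain
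\[
|v\cdot q_\ell-v\cdot u|\le1,\qquad f\cdot q_\ell\le f\cdot u+2,\qquad
v\cdot g_\ell\ge \frac{R_\ell(y)}{j}-2\cdot2^{-\ell}\ge(L+1)2^{-\ell}.
\]
Also, $|q_\ell[t]-u[t]|\le1$. This holds at cell boundaries, and inside a cell both prefix sums are affine functions of $y[t]$. After all these draws, the error $\varepsilon_0=v\cdot(Z^*+\sum_\ell q_\ell-x)$ has mean zero and absolute value at most $L+1$.

\emph{Step 2: correcting errors.} For $\ell=0,\dots,j-1$, suppose that $|\varepsilon_\ell|\le v\cdot g_\ell$, and put
\[
q_\ell'=q_\ell-\frac{\varepsilon_\ell}{v\cdot g_\ell}\,g_\ell .
\]
Then $0\le q_\ell'\le2q_\ell$. Since $q'_\ell$ has the integral mass $c_I$ on each cell $I$, each of its slots lies inside a cell. Draw $Z_\ell$ from $q_\ell'$ by Lemma~\ref{lem:draw} with the functions $v$ and $f$, and let $\varepsilon_{\ell+1}=v\cdot(Z_\ell-q_\ell')$. Then $|\varepsilon_{\ell+1}|\le4\cdot2^{-(\ell+1)}$, so the process can continue.

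Let $Z'=\sum_\ell Z_\ell$. The errors telescope to $v\cdot Z=v\cdot x+\varepsilon_j$, which proves~(a). For $\ell\ge1$, the error $\varepsilon_\ell$ has mean zero conditionally on Step~1. For $\ell=0$, there is only one cell, so the vector $g_0/(v\cdot g_0)$ is not random. In both cases $\E Z_\ell=u$, and thus $\E Z'=y$. Finally, $Z_\ell(W)\le2q_\ell(W)+2\le2u(W)+6$ and $f\cdot Z_\ell\le2f\cdot q_\ell+2\le2f\cdot u+6$. Summing over $\ell$ proves~(b) and~(c).
\end{proof}

We say that $Z$ \emph{tunes} $x$ with \emph{base} $y$ to precision $j$. If no $f$ is mentioned, then $f=0$.

\begin{definition}
Let $\Lambda=32L^2$, and let $J$ be the least integer with $s2^J\ge n$. The \emph{depth} $j_i$ of agent $i$ is the least $\ell<J$ with $R_\ell(y_i)<\Lambda2^{-\ell}$. If there is no such $\ell$, then $j_i=J$.
\end{definition}

By Lemma~\ref{lem:tune}, agent $i$ can tune every request $x\ge y_i/16$ with base $y_i/16$ to precision $j_i$.

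\subsection{Serving Flexible Agents}

If many agents tune their requests independently, then the fluctuations add up to more than we can afford. We let other agents absorb them, at no loss of value.

\begin{lemma}\label{lem:absorb}
Let $b\le n/2$, and split the ranks into intervals with between $b$ and $2b$ ranks each. Let $V_1,\dots,V_k$, $k\le n$, be independent random requests such that $V_i(W)\le H\le n$ and $\sum_i\E V_i(W)\le M$ for each of these intervals $W$. Put $\Delta=C(\sqrt{HML}+HL)$ for a large constant $C$. Let $A$ be a set of at least $32\Delta n/b$ agents, and let $\mathcal G$ be an event of probability at least $1-m^{-9}$. Then there are an outcome in $\mathcal G$ and vectors $c_a$, $a\in A$, such that $|c_a(t)|\le1/(16n)$, $v_a\cdot c_a=0$, and
\[
\sum_i(V_i-\E V_i)[t]+\sum_{a\in A}c_a[t]\le2\Delta+1\qquad\text{for all }t.
\]
\end{lemma}
\begin{proof}
Let $E=\sum_i(V_i-\E V_i)$. Obtain $\xi$ by averaging $E$ over each interval. Let $\one$ be the all-ones vector, and put
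\[
\beta_a=\frac{v_a\cdot\xi}{|A|\,(v_a\cdot\one)},\qquad c_a=\beta_a\one-\frac{\xi}{|A|},\qquad\beta=\sum_{a\in A}\beta_a .
\]
Then $v_a\cdot c_a=0$. Call an outcome good if it lies in $\mathcal G$ and $|E(W')|\le\Delta$ for every initial segment $W'$ of every interval. By Bernstein's inequality, the bad outcomes have probability at most $m^{-8}$. The variable $\beta$ has mean zero and absolute value at most $nH\le m^2$. Therefore some good outcome has $\beta\le1/m$. For this outcome, the entries of $\xi$ have absolute value at most $\Delta/b$, which gives the bound on $c_a$. The sum in the statement equals $E[t]-\xi[t]+\beta t\le2\Delta+1$.
\end{proof}

\begin{lemma}\label{lem:flex}
Suppose that each agent $i$ in some set has a request $x_i\ge y_i/4$ with $v_i\cdot x_i\ge\mu_i+4\cdot2^{-j_i}$, $x_i(1)=\tO(1)$, and $x_i(t)\le7/8$ for $t\ge2$. Suppose also that all but $\tO(s^2)$ of these agents are \emph{even}, meaning that $x_i(t)\le3/n$ for $t\ge2$, and that the even agents request a total mass of $\tO(s)$ at rank $1$. Then there are integral requests $Z_i$ with
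\[
v_i\cdot Z_i\ge\mu_i,\qquad \sum_iZ_i[t]\le\sum_ix_i[t]+\tO(s),\qquad Z_i(W)\le|W|+\tO(1)
\]
for all ranks $t$ and all intervals $W$.
\end{lemma}
\begin{proof}
We apply Lemma~\ref{lem:absorb} twice. All tuning uses base $y_i/16$ and precision $j_i$.

First let $b=s^2$, and let $V_i$ tune $x_i$ for even agents $i$. By Lemma~\ref{lem:tune}(b), we can take $H=\tO(1)$ and $M=\tO(s^2)$, so $\Delta=\tO(s)$. The set $A$ thus needs $\tO(n/s)=\tO(s^2)$ agents. If there are not that many even agents, then we skip this stage. Otherwise, we choose $A$ among them, give the other even agents their outcomes of $V_i$, and add $c_a$ to $x_a$ for $a\in A$.

Now $\tO(s^2)$ agents remain, and their requests are still at least $y_i/8$. Tune these requests independently as $Z_i^*+Z_i'$. Let $V_i=Z_i'$ and $b=\lfloor n/2\rfloor$. Again $H=\tO(1)$, $M=\tO(s^2)$, and $\Delta=\tO(s)$, so this time $A$ needs only $\tO(s)$ agents. If fewer agents remain, then we round up all their requests. Otherwise, we choose $A$ among them and sample only for the others. Let $\mathcal G$ be the event that all prefix sums of $\sum_i(Z_i^*-\E Z_i^*)$ are $\tO(s)$. Each of the $\tO(s^2)$ summands has prefix sums in $[-1,1]$, so Hoeffding's inequality gives $\mathcal G$ the required probability. Agents outside $A$ get their outcomes. Each $a\in A$ gets $x_a+c_a\ge0$, rounded up.

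Each stage adds $\tO(s)$ to the prefix sums. The other two claims follow from Lemma~\ref{lem:tune}(a) and~(b).
\end{proof}

\subsection{Making Room for Rigid Agents}

For every $j\le J$, declare $s2^j$ agents of depth $j$ \emph{flexible}, or all of them if there are fewer. In particular, all agents of depth $J$ are flexible. The other agents are \emph{rigid}. If there are rigid agents, then let $j^*$ be the least depth among them, and call the $s2^{j^*}$ flexible agents of depth $j^*$ \emph{donors}. Note that $2^{j^*}<n/s\le s^2$.

Let $h_i$ be the tilt of $y_i$ at level $j^*$. The flexible agents request
\begin{equation}\label{eq:flex}
x_i=\begin{cases}
y_i-h_i/2+(\Lambda/2+4)\,2^{-j^*}e_1&\text{if $i$ is a donor},\\
y_i+4\cdot2^{-j_i}e_1&\text{otherwise}.
\end{cases}
\end{equation}
A donor has $v_i\cdot h_i<\Lambda2^{-j^*}$. Hence all these requests have value at least $\mu_i+4\cdot2^{-j_i}$, and they are even in the sense of Lemma~\ref{lem:flex}. The total mass added at rank $1$ is $\tO(s)$. In return, the donors free the \emph{slack}
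\[
S(t)=\frac12\sum_{i\text{ donor}}h_i[t]\le m
\]
on the prefix $[t]$. The slack is small only near cell boundaries of many donors. For a power of two $\lambda$, a \emph{$\lambda$-block} consists of the ranks in an interval $((k-1)\lambda,k\lambda]$ with integral $k$.

\begin{lemma}\label{lem:count}
For every $\sigma>0$, only $O\bigl(\frac{n\sigma}{s\lambda}+2^{j^*}\bigr)$ of the $\lambda$-blocks contain a rank $t$ with $S(t)\le\sigma$.
\end{lemma}
\begin{proof}
Since all entries of $y_i$ are at least $1/n$, the distance from $t$ to the nearest level-$j^*$ cell boundary of donor $i$ is at most $nh_i[t]$. If $S(t)\le\sigma$, then this distance is at most $r=4n\sigma/(s2^{j^*})$ for at least half of the donors. For a single donor, at most $(2^{j^*}+1)(2r/\lambda+2)$ blocks come within distance $r$ of a boundary. Double counting gives the claim.
\end{proof}

\subsection{Serving Rigid Agents for Large Depth}

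When $j^*$ is large, we can afford to make many more agents flexible. Lemma~\ref{lem:pure} ensures that their requests can be tuned.

\begin{lemma}\label{lem:deep}
If $2^{j^*}\ge s$, then the rigid agents have requests $x_i$ of value $\mu_i$ with $\sum_ix_i[t]\le\sum_iy_i[t]+S(t)$ for all $t$, where the sums range over rigid agents. All but $\tO(s^2)$ of these requests are outcomes of $X_i$, and the number of nonintegral ones among those is at most $\sum_i\Pr[X_i\text{ is nonintegral}]$. The remaining requests satisfy $x_i\ge y_i/4$ and have entries at most $7/8$.
\end{lemma}
\begin{proof}
For a rank $t$, let $\lambda$ be the largest power of two not exceeding $\max\{1,S(t)/2\}$. Let $t^+$ be the last rank of the $\lambda$-block containing $t$. Since $S(t)<4\lambda$, Lemma~\ref{lem:count} shows that each $\lambda$ gives rise to $O(n/s+2^{j^*})=O(s^2)$ ranks $t^+$. So there are $\tO(s^2)$ such ranks in total.

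Apply Lemma~\ref{lem:pure} to the $X_i$. The vector of an outcome lists its prefix sums at all ranks $t^+$ and the indicator of being nonintegral. Let $x_i$ be the mean of the new distribution of agent $i$. The entries of $\sum_iy_i$ are at most two, and $2(t^+-t)\le S(t)$. Hence
\[
\sum_ix_i[t]\le\sum_ix_i[t^+]=\sum_iy_i[t^+]\le\sum_iy_i[t]+S(t).
\]
The request of an undecided agent is $y_i/4$ plus three quarters of a mixture of outcomes, which gives the last claim.
\end{proof}

\subsection{Serving Rigid Agents for Small Depth}

When $j^*$ is small, only $\tO(s)$ agents may remain undecided. The obstacle is that an outcome may contain many ranks at which the slack is small. We first let each rigid agent create slack of its own, relative to which all its outcomes are light.

\begin{lemma}\label{lem:light}
Every agent of depth less than $J$ has a random request $X'$ and a vector $g$, with $|g|\le y/2$ and $g[t]\ge0$ for all $t$, such that $\E X'=y-g+\tO(s/n)\,e_1$ and every outcome $o$ of $X'$ satisfies
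\[
v\cdot o\ge\mu,\qquad \sum_t\frac{o(t)}{s+n\,g[t]}=\tO(1/s),\qquad o(W)\le|W|+\tO(1)\ \text{ for all intervals }W.
\]
Every nonintegral outcome of $X'$ is an outcome of $X$, and it is not more likely under $X'$ than under $X$.
\end{lemma}
\begin{proof}
A \emph{population} is a part of the distribution of $X$, that is, a measure giving each outcome at most its probability under $X$. If it has mass $p$ and conditional mean $\bar y$, then $p\bar y\le y$ and $v\cdot\bar y=\mu$.

\emph{A replacement step.} Consider a population of mass $p\ge s/n$ and a level $\ell$ with $R_\ell(\bar y)<2\Lambda2^{-\ell}$. Let $h$ be the tilt of $\bar y$ at this level, and put
\[
\kappa=\frac{2^\ell s}{4n},\qquad f(t)=\frac{s}{s+n\kappa h[t]}.
\]
Suppose that $q$ and $j\le L$ satisfy
\begin{equation}\label{eq:step}
2\kappa\le q\le p,\qquad q2^{-j}\le4s/n,\qquad R_{\ell'}(\bar y)\ge(\Lambda/8)\,2^{-\ell'}\ \text{ for all }\ell'<j.
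\end{equation}
Remove a proportional part of mass $q$ from the population. In its place, put a random request that tunes
\[
x=\bar y-\frac\kappa q\,h+\Bigl(\frac\kappa q\,R_\ell(\bar y)+4\cdot2^{-j}\Bigr)e_1
\]
to precision $j$, with base $\bar y/2$ and the function $f$. The new outcomes are integral and have value at least $\mu$. The overall mean changes by $-\kappa h+\tO(s/n)\,e_1$. The coefficient of $e_1$ in $x$ is at most $\Lambda+4$, and the entries of $\bar y$ are at most $2/s$. So the new outcomes satisfy $o(W)\le|W|+\tO(1)$ by Lemma~\ref{lem:tune}(b).

We claim that $f\cdot\bar y=O(L)$. We have $n\kappa\bar y(t)\le1$, because $\kappa\le p/2$. Thus, for $t$ in a cell $(a,b]$,
\[
f(t)\le\frac{s}{s+n\kappa\,\bar y(a,t]}+\frac{2s}{s+n\kappa\,\bar y(t-1,b]}.
\]
Comparison with an integral shows that the cell contributes at most
\[
\frac{3s}{n\kappa}\ln\Bigl(1+\frac{n\kappa\,\bar y(a,b]}{s}\Bigr)=O(2^{-\ell}L)
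\]
to $f\cdot\bar y$. There are at most $2^\ell$ cells, which proves the claim. By Lemma~\ref{lem:tune}(c), every new outcome has $f\cdot o=\tO(1)$.

\emph{Peeling.} Start with the whole distribution of $X$ as the current population $\nu$, and let $p$ and $\bar y$ refer to $\nu$. Repeat the following as long as some level $\ell$ has $2^\ell<pn/s$ and $R_\ell(\bar y)<\Lambda2^{-\ell}$. Take the least such $\ell$, and perform the replacement step with $q=2\kappa$ and $j=\ell$; this satisfies~\eqref{eq:step}. From what is left of $\nu$, keep the outcomes with $f\cdot o\le2f\cdot\bar y$ for good. The other outcomes form the next population, which has mass at most $p/2$ by Markov's inequality.

There is at least one iteration, since the depth is less than $J$, and there are at most $L$. The final population $\nu$ has mass $p\le1/2$ and satisfies
\begin{equation}\label{eq:rich}
R_\ell(\bar y)\ge\Lambda2^{-\ell}\qquad\text{whenever }2^\ell<pn/s.
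\end{equation}

\emph{Dilution.} The final population can be tuned precisely, but it may have no level of small range. We mix it with the original distribution until such a level appears. Let $\tau$ range over the powers of two in $[\max\{p,s/n\},1/2]$. Let $\nu_\tau$ be $(1-\tau)\nu$ plus $\tau$ times the distribution of $X$. This population has mass $p_\tau\in[\tau,2\tau]$; let $y_\tau$ be its conditional mean. Choose the least $\tau$ for which some level $\ell$ has
\[
2^\ell<2\tau n/s\qquad\text{and}\qquad R_\ell(y_\tau)<2\Lambda2^{-\ell}.
\]
The choice $\tau=1/2$ qualifies, with $\ell$ the depth of the agent, because $y_{1/2}\le2y$.

We claim that $R_{\ell'}(y_\tau)\ge(\Lambda/8)2^{-\ell'}$ whenever $2^{\ell'}<\tau n/(2s)$. If $\tau$ is not the smallest candidate, then $\tau/2$ does not qualify and $y_\tau\ge y_{\tau/2}/8$, which gives the claim. If it is the smallest candidate, then $\tau<2s/n$ or $\tau<2p$. In the first case, there is no such $\ell'$. In the second case, $y_\tau\ge\bar y/8$, and~\eqref{eq:rich} gives the claim.

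Scale everything that was kept or created during peeling by $1-\tau$, and add $\nu_\tau$. The total mass is again one. Perform the replacement step on $\nu_\tau$ with the level $\ell$, with $q=p_\tau$, and with the least $j\ge0$ such that $2^j\ge\tau n/(2s)$. This satisfies~\eqref{eq:step}. Let $X'$ have the resulting distribution.

Let $g$ be the sum of the vectors $\kappa h$ over all steps, where those from peeling are scaled by $1-\tau$. Then $\E X'=y-g+\tO(s/n)e_1$. In each step, $\kappa|h|\le q\bar y/2$. After scaling, the removed parts $q\bar y$ sum to at most $y$, so $|g|\le y/2$. Every outcome of $X'$ satisfies $f\cdot o=\tO(1)$ for the function $f$ of some step, and $g[t]\ge\kappa h[t]/2$ for that step. This gives the bound on $\sum_to(t)/(s+ng[t])$.
\end{proof}

\begin{lemma}\label{lem:shallow}
If $2^{j^*}<s$, then the rigid agents have requests $Z_i$ that satisfy (a), (c), and~(d) of Proposition~\ref{prop:round} and
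$\sum_iZ_i[t]\le\sum_iy_i[t]+S(t)+\tO(s)$ for all $t$, where all sums range over rigid agents.
\end{lemma}
\begin{proof}
Take $X_i'$ and $g_i$ from Lemma~\ref{lem:light}. The \emph{scale} of rank $t$ for agent $i$ is the largest power of two not exceeding $\max\{1,ng_i[t]/4\}$. At most $Q=L+1$ scales occur. By Lemma~\ref{lem:light}, there is a number $P=\tO(1)$ such that every outcome has mass at most $K_\lambda=P(1+\lambda/s)$ on its agent's ranks of scale $\lambda$.

For an outcome $o$ of agent $i$, let $\varphi_{\lambda,t}(i,o)$ be its mass on ranks of scale $\lambda$ up to the end of the $\lambda$-block containing $t$. Let $\Phi_{\lambda,t}$ be the sum over all rigid agents of the expectation of $\varphi_{\lambda,t}$. It is a linear function of the probabilities, and it depends on $t$ only through the $\lambda$-block of $t$.

We have $o[t]\le\sum_\lambda\varphi_{\lambda,t}(i,o)$. The right-hand side additionally counts only ranks $t'>t$ with
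\[
t'-t<ng_i[t']/4\le(ng_i[t]+t'-t)/4,
\]
where we used that the entries of $g_i$ are at most $1/n$. There are at most $ng_i[t]/3$ such ranks, and each has expected mass at most $3/n$. The slack $g_i[t]$ pays for them, so initially
\begin{equation}\label{eq:snap}
\sum_\lambda\Phi_{\lambda,t}\le\sum_iy_i[t]+\tO(s).
\end{equation}

We now decide almost all agents by iterated grouping, while exactly preserving $T$ linear functions that we specify below. By Carath\'eodory's theorem, we may start with supports of size at most $m+2$, keeping each agent's mean and probability of being nonintegral. Call the outcomes in the supports of undecided agents \emph{open}, and let $N$ be their number. While $N>8T$, do the following.

For each scale $\lambda$, consider the unweighted sum of $\varphi_{\lambda,t}$ over all open outcomes. It is nondecreasing in $t$ and at most $NK_\lambda$. Mark each $\lambda$-block in which it reaches a new positive multiple of $8QK_\lambda$. At most $N/8$ blocks are marked in total. Apply Observation~\ref{obs:basic} to the undecided agents, preserving the $T$ functions and $\Phi_{\lambda,t}$ for all marked blocks. At most $N/4+2T\le N/2$ outcomes stay open. Each probability changes by at most one. So comparing with the preceding marked block, or with the empty prefix, shows that every $\Phi_{\lambda,t}$ changes by at most $8QK_\lambda$.

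There are $O(L)$ iterations. Hence every $\Phi_{\lambda,t}$ changes by at most $P'(1+\lambda/s)$ in total, where $P'=\tO(1)$ does not depend on the choice of the $T$ functions. As these functions, we take the total probability of nonintegral outcomes and all $\Phi_{\lambda,t}$ with $S(t)\le QP'\lambda/s$. By Lemma~\ref{lem:count},
\[
T=\tO(n/s^2+2^{j^*})=\tO(s).
\]
Every $\Phi_{\lambda,t}$ is now either unchanged or has grown by at most $P'+S(t)/Q$. So the left-hand side of~\eqref{eq:snap} has grown by at most $S(t)+\tO(1)$.

Give each decided agent its outcome. Give each of the at most $8T$ undecided agents its mean request, rounded up. This adds $\tO(s)$ to the prefix sums. Properties (a) and~(c) follow from Lemma~\ref{lem:light}. Property~(d) holds because the total probability of nonintegral outcomes was preserved.
\end{proof}

It remains to combine the lemmas.

\begin{proof}[Proof of Proposition~\ref{prop:round}]
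The flexible agents start with the requests~\eqref{eq:flex}. If there are no rigid agents, then Lemma~\ref{lem:flex} finishes the proof. Otherwise, these requests have total prefix sums at most $\sum_{i\text{ flexible}}y_i[t]-S(t)+\tO(s)$.

If $2^{j^*}<s$, then we serve the flexible agents by Lemma~\ref{lem:flex} and the rigid ones by Lemma~\ref{lem:shallow}.

If $2^{j^*}\ge s$, then we apply Lemma~\ref{lem:deep}. Rigid agents whose requests are outcomes of $X_i$ keep them. Each of the $\tO(s^2)$ other rigid agents adds $4\cdot2^{-j_i}e_1$ to its request. Since $2^{-j_i}\le2^{-j^*}\le1/s$, this adds a total mass of $\tO(s)$. We serve these agents together with the flexible ones by Lemma~\ref{lem:flex}.

In both cases, the terms $S(t)$ cancel, and (a)--(d) hold with $K=\tO(s)$.
\end{proof}

\section{Extensions}

\subsection{Extension 1: Payments Instead of Sharing}
A shared resource can be left to one of its users, while the other user is paid its value. Theorem~\ref{thm:main} therefore also bounds the money needed to reach all maximin shares.

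\begin{corollary}
If no resource has utility more than one for any agent, then there are an allocation without sharing and payments of total $O(n^{1/3}\log^cm)$ such that every agent's utility plus payment is at least its maximin share.
\end{corollary}

\subsection{Extension 2: Loss by Sharing}
Bredereck et al.~\cite{BKLNS} also consider users who obtain only part of the utility of a shared resource. If the parts add up to at most one, then a sharing allocation is a fractional allocation, and no sublinear bound holds. Our construction adapts the row-and-column examples of~\cite{KPW,FST}.

\begin{theorem}\label{thm:split}
For every even $n\ge4$, there is an instance with $n^2$ resources in which every MMS-fair fractional allocation gives a proper fraction of some resource to at least $n/2-1$ agents. Hence, if each resource has at most two users, then at least $(n-2)/4$ resources are shared.
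\end{theorem}
\begin{proof}
The resources are the entries of an $n\times n$ grid. Suppose that a set of entries has weight one under every matrix whose row and column sums are one. Then its indicator has the form $a_r+b_c$. As the indicator takes at most two values, $a$ or $b$ is constant, so the set is a single row or column. We can therefore choose a positive matrix $w$ with row and column sums one such that every other set has a weight differing from one by at least some $\delta>0$.

Let $p_{11}=n-1$, let $p_{1c}=-1$ for $c>1$, and let all other entries of $p$ be zero. Half of the agents have utilities $w+\varepsilon p$, and the other half have $w+\varepsilon p^{\top}$. Here $0<\varepsilon<\delta/n^2$ is small enough to keep all utilities positive. All maximin shares equal one, as witnessed by the rows and by the columns, respectively.

In an MMS-fair fractional allocation, every bundle has $w$-weight at least $1-\varepsilon n$, and thus at most $1+\varepsilon n^2$. So every bundle consisting of whole resources is a row or a column. Since rows meet columns, these bundles are all rows or all columns; by symmetry, say rows. The agents of the second half value every row except the first below one. Hence at most one of them has a bundle consisting of whole resources.
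\end{proof}

\section{Conclusion}
For additive utilities, exact maximin share fairness needs far less sharing than one resource per agent. It suffices to share about $n^{1/3}$ resources, each between two agents, provided that sharing preserves their utility. Several questions remain.

\paragraph{The right exponent.}
In Lemma~\ref{lem:shallow}, a budget of $s$ shared resources leaves about $n/s^2$ undecided agents, and this balance gives the exponent $1/3$. We know no polynomial lower bound. Does a polylogarithmic number of shared resources always suffice?

\paragraph{The number of resources.}
Our bound depends on $\log m$, mainly because the slack is examined at all scales of ranks. For extremely large $m$, the bound $n-2$ remains the best one. We would like to see a sublinear bound in $n$ alone.

\paragraph{Computation and social networks.}
Our proof starts from maximin partitions, which are hard to compute, and we have not analyzed the running time of the later steps. It also lets any two agents share. It would be interesting to know which of the sharing graphs of~\cite{BKLNS} admit a similar guarantee.

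\end{document}
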